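\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}:}

\begin{document}

\title{A short proof of well-posedness and singularity formation for the inviscid Keller--Segel--fluid system}
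\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a shorter proof of the theorems of Jeong and Kang on the Keller--Segel--fluid system of consumption type without dissipation. When the bacteria density is written as $|\sigma|^2$ with $\sigma$ vector-valued, the equations form a symmetrizable hyperbolic system. Positive densities and quadratically vanishing densities are then covered together by the classical existence theorem. Zeros of the oxygen density require one weighted estimate. We also give explicit data for which the $C^2$--norm of the oxygen density tends to infinity in finite time.
\end{abstract}

\section{Introduction}

\subsection{The systems}

In the model of Tuval et al.\ \cite{Tu}, bacteria of density $\rho\ge0$ consume oxygen of density $c\ge0$ and swim up its gradient, inside a fluid with velocity $u$:
\begin{equation}\tag{KSF}\label{KSF}
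\left\{\begin{aligned}
&\rd_t\rho+u\cdot\nb\rho=D_\rho\Delta\rho-\dv(\chi(c)\rho\nb c),\\
&\rd_tc+u\cdot\nb c=D_c\Delta c-k(c)\rho,\\
&\rd_tu+u\cdot\nb u+\nb p=D_u\Delta u+\rho\nb\phi,\qquad \dv u=0.
\end{aligned}\right.
\end{equation}
The potential $\phi$ is given. Unless stated otherwise, $\chi$ and $k$ are smooth on $[0,\infty)$ and positive on $(0,\infty)$. Removing the fluid and the dissipation leaves
\begin{equation}\tag{KS}\label{KS}
\rd_t\rho=-\dv(\chi(c)\rho\nb c),\qquad \rd_tc=-k(c)\rho .
\end{equation}

\subsection{Main results}

Although \eqref{KS} appears to lose derivatives, Jeong and Kang \cite{JK} showed that it is locally well-posed, and that the same is true of the fully inviscid \eqref{KSF}. They design a modified energy for each class of data, estimate it at high order, and then construct the solution. Na \cite{Na} adapted this method to logarithmic sensitivity. We know of no other approach to these results. Below we reprove the three main theorems of \cite{JK}, keeping their letters. The variants in \cite{JK} for domains with boundary are not considered.

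\subsubsection{The case of diffusing oxygen}

\begin{mainthm}[Dissipation on $c$]\label{A}
Let $D_c>0$, $D_\rho,D_u\ge0$, $d\ge2$ and $m>\frac d2+1$. Then \eqref{KSF} is locally well-posed for $(\rho,c,u)$ in $(H^m\times H^{m+1}\times H^m)(\bbT^d)$.
\end{mainthm}

No derivative is lost here. We include the routine argument in Section \ref{sec:visc}.

\subsubsection{The case of no dissipation}

\begin{mainthm}[Positive data]\label{B}
Let $D_\rho=D_c=D_u=0$, $d\ge2$ and $m>\frac d2+1$. Then \eqref{KSF} is locally well-posed in $(H^m\times H^{m+1}\times H^m)(\bbT^d)$ for data with $\rho_0,c_0>0$.
\end{mainthm}

\begin{mainthm}[Data with zeros, and blow-up]\label{C}
Let $d\ge1$. The system \eqref{KS} is locally well-posed for the data of Theorems \ref{thm:main}(b), \ref{thm:high} and \ref{thm:quad}, which may vanish and which include both classes of \cite{JK}. Some of these data are in $C^\infty(\bbT^d)$ and give a solution with $\nrm{c(t)}_{C^2}\to\infty$ as $t$ tends to a finite time $T^*$.
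\end{mainthm}

The main idea can be seen in \eqref{KS} with $\chi=1$. Put $f=\nb c$ and $\rho=|\sigma|^2$, where $\sigma$ takes values in $\bbR^N$. It suffices to solve
\begin{equation}\label{eq:model}
\rd_t\sigma+f\cdot\nb\sigma+\tfrac12\sigma\dv f=0,\qquad
\rd_tf+2k(c)\sum_i\sigma_i\nb\sigma_i=-k'(c)|\sigma|^2f .
\end{equation}
This system is symmetric for the form $4k(c)|\dot\sigma|^2+|\dot f|^2$, which does not degenerate where $\rho=0$. A density with a quadratic zero has no smooth scalar square root when $d\ge2$, but it has a smooth vector-valued one. The weights, Hardy inequalities and propagated lower bounds of \cite[\S3.3]{JK} are therefore not needed for well-posedness. The fluid is handled by one more identity of linear algebra, \eqref{eq:key} below.

Symmetrizing near vacuum by a power of the density goes back to Makino, Ukai and Kawashima \cite{MUK}. Grenier \cite{Gr} used a complex square root of the density for the Schr\"odinger equation, and \eqref{eq:model} is modelled on his system. Three ingredients come from \cite{JK}. Our symmetrizer for the fluid is their modified energy, written pointwise in the new unknowns. Lemma \ref{lem:GN} is their weighted inequality, which we reprove. The ODE at a zero of $\rho$ is also theirs.

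That ODE shows that $\nrm\rho_{W^{2,\infty}}+\nrm c_{W^{2,\infty}}$ becomes unbounded, which is the blow-up statement proved in \cite{JK}. For logarithmic sensitivity, Na \cite{Na} obtained blow-up of $\nrm\rho_{C^1}+\nrm c_{C^2}$ from positive data. To reach the assertion of Theorem \ref{C} about $c$ alone, we add a one-dimensional argument based on the wave decomposition of Lax \cite{Lax} and John \cite{John}.

\subsubsection*{Notation and conventions}

We write $\Omega=\bbT^\ell\times\bbR^{d-\ell}$ with $0\le\ell\le d$, and $D_t=\rd_t+u\cdot\nb$. Sobolev indices are integers. We use freely the product, composition and commutator estimates of Moser \cite[Ch.~2]{Ma}, as well as Glaeser's inequality \cite{Gl}:
\begin{equation}\label{eq:Gl}
|\nb g|^2\le2\nrm{\nb^2g}_{L^\infty}\,g\qquad\text{for }g\ge0 .
\end{equation}

To remove the pressure, let $Q=\nb\Delta^{-1}\dv$ and $B(u,u')=Q(u\cdot\nb u'-u\dv u')$. Then
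\[
\dv B(u,u')=\sum_{i,j}\rd_iu_j\rd_ju'_i-\dv u\,\dv u' .
\]
Hence $B$ is symmetric, and for arbitrary vector fields
\begin{equation}\label{eq:B}
\nrm{B(u,u)}_{H^m}\lesssim\nrm{\nb u}_{L^\infty}\nrm u_{H^m},\qquad
\nrm{B(u,u)-B(u',u')}_{L^2}\lesssim\nrm{\nb(u+u')}_{L^\infty}\nrm{u-u'}_{L^2}.
\end{equation}
When $\dv u_0=0$, the last line of \eqref{KSF} is equivalent to
\begin{equation}\label{eq:u}
(D_t-D_u\Delta)u=B(u,u)+(I-Q)(\rho\nb\phi),
\end{equation}
since \eqref{eq:u} gives $(D_t-D_u\Delta)\dv u=-(\dv u)^2$ and so $\dv u=0$. We always assume $\nb\phi\in H^m$.

\section{Well-posedness with diffusing oxygen}\label{sec:visc}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Extend $\chi$ and $k$ smoothly to $\bbR$, and set
\[
Z^m=L^\infty_TH^m\times(L^\infty_TH^{m+1}\cap L^2_TH^{m+2})\times L^\infty_TH^m,\qquad T\le1 .
\]
Given $(\rho,c,u)$ in a ball of $Z^m$, define $(\bar\rho,\bar c,\bar u)$, with the prescribed initial data, by
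\begin{align*}
(D_t+\chi(c)\nb c\cdot\nb-D_\rho\Delta)\bar\rho&=-\rho\dv(\chi(c)\nb c),\\
(\rd_t-D_c\Delta)\bar c&=-u\cdot\nb c-k(c)\rho,\\
(D_t-D_u\Delta)\bar u&=B(u,u)+(I-Q)(\rho\nb\phi).
\end{align*}
The drifts are bounded in $L^\infty_TH^m$. The right sides are $O(\sqrt T)$ in $L^1_TH^m$, $L^2_TH^m$ and $L^1_TH^m$ respectively. By the linear estimates for transport--diffusion and heat equations \cite[Ch.~3]{BCD}, a large ball is mapped into itself when $T$ is small.

For the difference of two images, the sources are bounded in $L^1_TL^2$, $L^2_TL^2$ and $L^1_TL^2$ by $C\sqrt T$ times the $Z^0$--distance of the arguments. So the map is a contraction in $Z^0$, for which the ball is complete. This gives existence and uniqueness. Continuity in time with values in $H^m\times H^{m+1}\times H^m$ follows from the linear equations.
\end{proof}

\section{Well-posedness and blow-up without dissipation}

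From now on $D_\rho=D_c=D_u=0$. In Subsection \ref{ss:pos} we treat positive $c_0$ and prove Theorem \ref{B}. Subsection \ref{ss:high} allows $c_0$ to vanish. Subsection \ref{ss:quad}, which does not depend on it, contains the quadratic zeros and the blow-up.

Let $K(z)=\int_0^z\chi$. Then $\chi(c)\nb c=\nb K(c)$ and $D_tK(c)=-\chi(c)k(c)\rho$. Replacing $c$ by $K(c)$ and $k$ by $(\chi k)\circ K^{-1}$, we shall take $\chi=1$ in the proofs.

\subsection{Well-posedness with positive $c$}\label{ss:pos}

\begin{theorem}\label{thm:main}
Let $\frac d2+1<m\le\infty$. Suppose that $\rho_0=|\sigma_0|^2$ with $\sigma_0:\Omega\to\bbR^N$, and that
\[
c_0,\sigma_0\in L^\infty,\qquad\inf c_0>0,\qquad\nb\sigma_0\in H^{m-1},\qquad\nb c_0\in H^m .
\]
Consider either
\begin{itemize}
\item[(a)] the system \eqref{KSF}, with $N=1$, $\inf\sigma_0>0$ and a divergence-free $u_0\in H^m$; or
\item[(b)] the system \eqref{KS}, with no further assumption.
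\end{itemize}
Then for some $T>0$ there is a solution with $\rho=|\sigma|^2$ and
\[
c,c^{-1},\sigma\in L^\infty([0,T]\times\Omega),\qquad\nb\sigma\in C([0,T];H^{m-1}),\qquad\nb c,u\in C([0,T];H^m).
\]
It is unique among bounded solutions for which $\nb\sqrt\rho$ is bounded and $\nb c,u\in L^\infty_TH^m$.
\end{theorem}

\begin{remark}
If $\inf\rho_0>0$, the hypothesis on $\sigma_0=\sqrt{\rho_0}$ says exactly that $\rho_0\in L^\infty$ and $\nb\rho_0\in H^{m-1}$. Thus (a) contains Theorem \ref{B} and its version on $\Omega$ in \cite[\S3.1]{JK}.
\end{remark}

\subsubsection{Symmetrizable systems}

We first record the classical theorem \cite{Ka,Ma} in a form that allows a nonlocal source. Let $\calO$ be an open convex subset of a Euclidean space. Let $A_1,\dots,A_d,S$ be smooth matrix functions on $\calO$, with $S$ symmetric positive definite and each $SA_j$ symmetric. Fix a smooth background $U^\flat(t,x)$ with bounded derivatives of all orders and values in a compact subset of $\calO$. Consider
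\begin{equation}\label{eq:abs}
\rd_tV+\sum_jA_j(U)\rd_jV=G(t,V),\qquad U=U^\flat+V .
\end{equation}
We assume that the operator $G$ is $L^2$--continuous in $t$ and that
\begin{equation}\label{eq:G}
\nrm{G(t,V)}_{H^m}\le C(1+\nrm V_{H^m}),\qquad\nrm{G(t,V)-G(t,V')}_{L^2}\le C\nrm{V-V'}_{L^2}.
\end{equation}
Here $C$ may depend on the $W^{1,\infty}$ norms of $V,V'$ and on a compact subset of $\calO$ containing the values of $U,U'$. Call a solution \emph{regular} if it is Lipschitz in $(t,x)$ and $U$ has values in a compact subset of $\calO$.

\begin{proposition}\label{prop:sym}
Let $\frac d2+1<m<\infty$ and $V_0\in H^m$, with $U^\flat(0)+V_0$ valued in a compact subset of $\calO$. Then \eqref{eq:abs} has a local solution $V\in C_TH^m$, which continues in $H^m$ as long as it stays regular. Moreover, two regular solutions in $L^\infty_TL^2$ with the same data coincide.
\end{proposition}

\begin{proof}
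We use the linear theory \cite[Theorem I]{Ka}. If $V\in L^\infty_TH^m$, $\rd_tV\in L^\infty_TH^{m-1}$, and $U$ has values in a compact subset of $\calO$, then
\[
\rd_tW+\sum_jA_j(U)\rd_jW=F,\qquad W(0)=V_0,
\]
has a unique solution $W\in C_TH^m$ for each $F\in L^\infty_TH^m\cap C_TL^2$. (Finite speed of propagation reduces $\Omega$ to $\bbR^d$.) Pairing with $S(U)W$ gives
\[
\frac d{dt}\nrm{S^{1/2}W}_{L^2}\le C(\nrm W_{L^2}+\nrm F_{L^2}),
\]
where $C$ depends only on the compact set and the Lipschitz norm of $U$. For $|\alpha|\le m$, the same estimate applies to $\rd^\alpha W$, with the extra source
\[
\nrm{[\rd^\alpha,A_j(U)]\rd_jW}_{L^2}\le C(\nrm W_{H^m}+\nrm{\nb W}_{L^\infty}\nrm V_{H^m}).
\]
Take $F=G(t,V)$. Choose $R$ large, then $R'$ large, then $T$ small. The map $V\mapsto W$ preserves the set
\[
\{V(0)=V_0,\ \nrm V_{L^\infty_TH^m}\le R,\ \nrm{\rd_tV}_{L^\infty_TH^{m-1}}\le R'\}
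\]
and is a contraction on it in $L^\infty_TL^2$. Its fixed point is the solution. For a regular solution the $H^m$ estimate is linear in $\nrm V_{H^m}$, which gives continuation. The $L^2$ estimate for a difference gives uniqueness.
\end{proof}

\subsubsection{The symmetrizer}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We solve the following system for $U=(c,\sigma,f,u)$, with $f_0=\nb c_0$:
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&D_tc=-k(c)|\sigma|^2,\\
&D_t\sigma+f\cdot\nb\sigma+\tfrac12\sigma\dv f=0,\\
&D_tf+2k(c)\textstyle\sum_i\sigma_i\nb\sigma_i+\sum_jf_j\nb u_j=-k'(c)|\sigma|^2f,\\
&D_tu=B(u,u)+(I-Q)(|\sigma|^2\nb\phi).
\end{aligned}\right.
\end{equation}
In case (a), $\calO=\{c>0,\ \sigma>0\}$. In case (b), $u$ and its equation are deleted and $\calO=\{c>0\}$.

\step{(i) Symmetry} Write the left side as $\rd_tU+\sum_jA_j(U)\rd_jU$. For $\xi\in\bbR^d$, the matrix $\sum_j\xi_jA_j-(u\cdot\xi)I$ is the map
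\begin{equation}\label{eq:symbol}
(\dot c,\dot\sigma,\dot f,\dot u)\longmapsto\Big(0,\ a(\dot\sigma,\dot f)+\big(0,(f\cdot\dot u)\xi\big),\ 0\Big),
\end{equation}
where
\[
a(\dot\sigma,\dot f)=\big((f\cdot\xi)\dot\sigma+\tfrac12(\xi\cdot\dot f)\sigma,\ 2k(\sigma\cdot\dot\sigma)\xi\big).
\]
The map $a$ is self-adjoint for the form $4k|\dot\sigma|^2+|\dot f|^2$. This provides $S$ in case (b). For case (a), observe that
\begin{equation}\label{eq:key}
a(\sigma,-2f)=(0,\,2k|\sigma|^2\xi)\qquad\text{for every }\xi .
\end{equation}
Put $\theta=f\cdot\dot u/(2k|\sigma|^2)$. By \eqref{eq:key}, the middle entry of \eqref{eq:symbol} equals $a(\dot\sigma+\theta\sigma,\dot f-2\theta f)$. Also $\theta=0$ on the range of \eqref{eq:symbol}. So in the coordinates $(\dot c,\dot\sigma+\theta\sigma,\dot f-2\theta f,\dot u)$, which do not depend on $\xi$, the map \eqref{eq:symbol} is $\operatorname{diag}(0,a,0)$. We take for $S$ the matrix of the positive definite form
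\[
\dot c^2+4k|\dot\sigma+\theta\sigma|^2+|\dot f-2\theta f|^2+|\dot u|^2 .
\]

\step{(ii) Existence} On $\bbT^d$ take $U^\flat$ constant. Then \eqref{eq:G} follows from \eqref{eq:B} and the Moser estimates.

On a general $\Omega$ take $U^\flat=(c^\flat,\sigma^\flat,0,0)$. Here $\sigma^\flat$ and $c^\flat(0)$ are mollifications of $\sigma_0$ and $c_0$, and $\rd_tc^\flat=-k(c^\flat)|\sigma^\flat|^2$. Then $V_0\in H^m$ and $\nb U^\flat\in H^\infty$. The only term of $G$ without a factor $f$, $u$, $\nb\phi$ or $\nb U^\flat$ is $k(c^\flat)|\sigma^\flat|^2-k(c)|\sigma|^2$, which vanishes at $V=0$. So \eqref{eq:G} holds again.

Proposition \ref{prop:sym} now solves \eqref{eq:sys}, and its continuation statement covers $m=\infty$. The difference $e=f-\nb c$ satisfies
\[
D_te+\sum_je_j\nb u_j=-k'(c)|\sigma|^2e,\qquad e(0)=0 .
\]
Hence $f=\nb c$, and $(|\sigma|^2,c,u)$ is the required solution.

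\step{(iii) Uniqueness} Any solution in the stated class gives a Lipschitz solution $(c,\sqrt\rho,\nb c,u)$ of \eqref{eq:sys} with $N=1$. (On $\{\rho=0\}$ the derivatives of $\sqrt\rho$ vanish almost everywhere.) It is regular for a short time. Also $V\in L^\infty_TL^2$, because $\rd_t\sigma\in L^\infty_TL^2$ and $|\rd_t(c-c^\flat)|\lesssim|V|$. Proposition \ref{prop:sym} gives uniqueness for a short time, and we may restart at any time up to which two solutions agree.
\end{proof}

\subsection{Well-posedness with vanishing $c$}\label{ss:high}

Here $\Omega=\bbT^d$. We recall the spaces of \cite[\S3.2]{JK}.

\begin{definition}
For $0<\gamma<2$, the class $\calX^{n,\gamma}$ consists of the functions $0\le g\in H^n$ with
\[
\nrm g_{\calX^{n,\gamma}}^2:=\int g^{2-\gamma}+\sum_{j=1}^n\lim_{\eps\downarrow0}\int\left(\frac{|\nb^jg|^2}{(g+\eps)^\gamma}+\frac{|\nb g|^{2j}}{(g+\eps)^{2j+\gamma-2}}\right)<\infty .
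\]
\end{definition}

\begin{theorem}\label{thm:high}
Let $0<\gamma<2$, $m>\frac d2+2$ and $\chi(0)>0$. Suppose that $k$ is smooth on $(0,\infty)$ and that, for $z$ in bounded sets,
\begin{equation}\label{eq:k}
k(z)\approx z^\gamma,\qquad|k^{(l)}(z)|\lesssim_lz^{\gamma-l}\quad(l\ge1).
\end{equation}
Let $\rho_0\in\calX^{m,1}$ and $c_0\in\calX^{m+1,\gamma}$, with $\rho_0\lesssim c_0^{1-\gamma}$ (which is automatic if $\gamma\ge1$). Then for some $T>0$ the system \eqref{KS} has a unique solution with
\[
\rho\in L^\infty_T\calX^{m,1},\qquad c\in L^\infty_T\calX^{m+1,\gamma},\qquad\rho\lesssim c^{1-\gamma}.
\]
If $\rho_0\approx c_0^\delta$ for some $\delta$, then $\rho\approx c^\delta$ on $[0,T]$.
\end{theorem}

\begin{remark}
In \cite{JK} it is assumed that $\rho_0\approx c_0^\delta$ with $\delta\ge1-\gamma$, together with upper bounds on $\delta$. This implies our hypothesis. The rate is written there as $F_k(z^\gamma)$ with $F_k>0$, while the proof is given for $k=z^\gamma$. Since $k(0)>0$ would make $c$ negative at a point where $c_0=0<\rho_0$, we read the assumption as $k=z^\gamma F_k(z^\gamma)$. It is then a case of \eqref{eq:k}, which is preserved by the reduction to $\chi=1$.
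\end{remark}

\subsubsection{A weighted interpolation inequality}

For smooth $g>0$ put
\[
\Lambda_jg=\max_{1\le i\le j}\big(|\nb^ig|/g\big)^{1/i}.
\]
If $|F^{(l)}(z)|\lesssim z^{s-l}$ for all $l$, the chain rule gives
\begin{equation}\label{eq:chain}
|\nb^jF(g)|\lesssim g^s(\Lambda_jg)^j .
\end{equation}
In particular, $\Lambda_j(g^s)\approx\Lambda_jg$ for $s>0$.

\begin{lemma}[\cite{JK}]\label{lem:GN}
For $\alpha>0$, $n\ge1$ and smooth $g>0$,
\[
\int g^\alpha(\Lambda_ng)^{2n}\lesssim\int g^{\alpha-2}|\nb^ng|^2+\int g^\alpha|\nb\log g|^{2n}.
\]
\end{lemma}

\begin{proof}
Let $N_j^{2n}=\int g^\alpha(|\nb^jg|/g)^{2n/j}$. For $1<j<n$, move one derivative off one factor $\nb^jg$ by parts. H\"older's inequality gives
\[
N_j^{2n}\lesssim N_{j-1}^{j-1}N_j^{2n-2j}\big(N_{j+1}^{j+1}+N_1N_j^j\big).
\]
Thus $N_j\le\eps N_{j+1}+C_\eps(N_{j-1}+N_1)$ for every $\eps>0$. By induction on $j$, we get $N_j\le\eps N_{j+1}+C_\eps N_1$ for every $\eps>0$. Hence $N_j\lesssim N_n+N_1$.
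\end{proof}

Consequently, for smooth positive $g$,
\begin{equation}\label{eq:X}
\nrm g_{\calX^{n,\gamma}}^2\approx\int g^{2-\gamma}(1+\Lambda_ng)^{2n}.
\end{equation}
By \eqref{eq:chain}, the right side is comparable for $g=c$ and $g=K(c)$. So the reduction to $\chi=1$ is harmless for smooth positive solutions.

\subsubsection{The a priori estimate}

Let $(\rho,c)$ be a smooth positive solution. Constants may depend on $\sup c_0$, which bounds $c$. Set
\[
n=m+1,\qquad\sigma=\sqrt\rho,\qquad f=\nb c,\qquad b=c^{1-\gamma/2},\qquad\eta=c^{\gamma-1}\rho,
\]
and
\[
E=1+\nrm\eta_{L^\infty}+\int\Big(\rho+4|\nb^m\sigma|^2+\frac{|\nb^mf|^2}{k(c)}+\rho|\nb\log\rho|^{2m}+b^2|\nb\log c|^{2n}\Big).
\]
Lemma \ref{lem:GN}, applied to $\sigma$ and to $c$, shows that
\[
E\approx1+\nrm\eta_{L^\infty}+\nrm\rho_{\calX^{m,1}}^2+\nrm c_{\calX^{n,\gamma}}^2 .
\]
We write $\lesssim_E$ when the constant is a polynomial in $E$. By \eqref{eq:chain} and \eqref{eq:X},
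\begin{equation}\label{eq:control}
\nrm{\sigma(\Lambda_m\sigma)^m}_{L^2}+\nrm{b(\Lambda_nb)^n}_{L^2}+\nrm\sigma_{H^m}+\nrm b_{H^n}+\nrm c_{H^n}\lesssim_E1 .
\end{equation}
In particular $\nb\sigma$, $\nb^2b$, $\nb^2c$ and $\nb^3c$ are bounded. We claim that
\begin{equation}\label{eq:apriori}
dE/dt\lesssim_E1 .
\end{equation}

\step{(i) Terms of low order} The mass $\int\rho$ is conserved. With $D=\rd_t+f\cdot\nb$, we have
\begin{equation}\label{eq:flow}
D\rho=-\rho\Delta c,\qquad Dc=|\nb c|^2-k(c)\rho .
\end{equation}
By \eqref{eq:Gl} it follows that $|D\log\rho|+|D\log c|\lesssim_E1$. This controls the growth of $\nrm\eta_{L^\infty}$. Next,
\[
D\nb\log\rho=-\nb^2c\,\nb\log\rho-\nb\Delta c,
\]
and the measure $\rho\,dx$ is transported by $f$. This controls $\int\rho|\nb\log\rho|^{2m}$. Finally, $b$ decreases in time and
\[
|\rd_t\nb\log c|\lesssim\eta\,(|\nb\log c|+|\nb\log\rho|).
\]
By Young's inequality, the last term of $E$ is under control once $b\eta^n|\nb\log\rho|^n$ is bounded in $L^2$. Since $b\eta\lesssim\rho$, this function is $\lesssim_E|\nb\sigma|\,\sigma|\nb\log\rho|^m$, as required.

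\step{(ii) Terms of top order} Apply $\rd^\alpha$, $|\alpha|=m$, to the first equation of \eqref{eq:model} and to $\rd_tf=-\nb(k\sigma^2)$:
\[
D\rd^\alpha\sigma+\tfrac12\sigma\dv\rd^\alpha f=R_1,\qquad
\rd_t\rd^\alpha f+2k\sigma\nb\rd^\alpha\sigma=kR_2+R_3 .
\]
Here $R_1$ and $R_2$ are ordinary commutators in $\sigma$ and $f$, bounded in $L^2$ by \eqref{eq:control}. The term $R_3$ collects the derivatives falling on $k(c)$. Pair these equations with $4\rd^\alpha\sigma$ and $\rd^\alpha f/k$. The terms with $m+1$ derivatives add up to
\[
\int\big(2f\cdot\nb(\rd^\alpha\sigma)^2+2\sigma\dv(\rd^\alpha\sigma\,\rd^\alpha f)\big),
\]
which is $\lesssim_E1$ in absolute value after an integration by parts. Also $|\rd_t\log k(c)|\lesssim\eta$. So it remains to bound $R_3/\sqrt k$ in $L^2$.

\step{(iii) The weighted commutator} By \eqref{eq:chain},
\[
|R_3|/\sqrt k\lesssim\sum_{j=1}^nc^{\gamma/2}\sigma^2(\Lambda_jb)^j(\Lambda_m\sigma)^{n-j}.
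\]
Fix $j$ and let $\tau=(j-1)/m\in[0,1]$. From $c^{\gamma/2}\sigma^2=\eta b$ we get $c^{\gamma/2}\sigma^{1+\tau}\lesssim_Eb^{(1+\tau)/2}$. With $A=\Lambda_jb$, the $j$th term is therefore
\[
\lesssim_E\ (bA^n)^\tau(bA^2)^{(1-\tau)/2}\cdot\big(\sigma(\Lambda_m\sigma)^m\big)^{1-\tau}.
\]
At each point, $A=(|\nb^ib|/b)^{1/i}$ for some $i\le j$. If $i\le2$, then $bA^2\lesssim_E1$ by \eqref{eq:Gl}. If $i\ge3$, then
\[
0\le\frac{1-\tau}{2\tau}=\frac{n-j}{2(j-1)}\le\frac{n-i}{i-2},
\]
and so
\[
bA^n(bA^2)^{\frac{1-\tau}{2\tau}}\le bA^n+bA^n(bA^2)^{\frac{n-i}{i-2}}=bA^n+|\nb^ib|^{\frac{n-2}{i-2}}.
\]
By Young's inequality we conclude that
\[
|R_3|/\sqrt k\lesssim_E\sigma(\Lambda_m\sigma)^m+b(\Lambda_nb)^n+\sum_{i=3}^n|\nb^ib|^{\frac{n-2}{i-2}}.
\]
The right side is bounded in $L^2$, by \eqref{eq:control} and the usual Gagliardo--Nirenberg inequality for $\nb^2b\in L^\infty\cap H^{n-2}$. This proves \eqref{eq:apriori}.

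\subsubsection{Construction and uniqueness of the solution}

Mollify $(\rho_0+\eps,c_0+\eps)$ at a scale so small that $E(0)$ is bounded uniformly in $\eps\le1$. Theorem \ref{thm:main} gives smooth positive solutions. They continue while $E$ is bounded, by \eqref{eq:control} and $|\rd_tc|\lesssim\eta c$. By \eqref{eq:apriori}, they exist with bounded $E$ on a common interval $[0,T]$.

These solutions are bounded in $H^m\times H^{m+1}$ and uniformly Lipschitz in time. A subsequence thus converges in $C_T(C^1\times C^2)$ to a solution. The bounds pass to the limit by weak lower semicontinuity. By \eqref{eq:flow} and \eqref{eq:Gl}, both $\rho$ and $c$ change only by bounded factors along the flow of $f$. Hence $\rho\approx c^\delta$ is propagated.

For uniqueness, take two solutions, indexed by $i=1,2$, and denote differences by tildes. By \eqref{eq:Gl}, $\sigma_i=\sqrt{\rho_i}$ is Lipschitz, and \eqref{eq:model} holds almost everywhere. Since $|\rd_tc_i|\lesssim c_i$, we have
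\[
c_i\approx c_0,\qquad\sigma_i\lesssim c_0^{(1-\gamma)/2},\qquad|f_i|\lesssim c_0^{1/2}.
\]
Put $k_1=k(c_1)$, $z=c_0^{-(1+\gamma)/2}\tilde c$ and $g=\tilde f/\sqrt{k_1}$. Set $z=g=0$ on $\{c_0=0\}$, where $\tilde c$ and $\tilde f$ vanish. These bounds and \eqref{eq:k} give, on $\{c_0>0\}$,
\[
|\widetilde{k\rho}|\lesssim c_0^{(1+\gamma)/2}(|\tilde\sigma|+|z|),\qquad
|\widetilde{k\sigma}|\lesssim c_0^\gamma(|\tilde\sigma|+|z|),\qquad
|\widetilde{k'\rho f}|\lesssim c_0^{\gamma/2}(|\tilde\sigma|+|z|+|g|).
\]
Subtracting the equations, we obtain
\[
|\rd_tz|+\big|\rd_tg+2\sqrt{k_1}\sigma_1\nb\tilde\sigma\big|+\big|\rd_t\tilde\sigma+f_1\cdot\nb\tilde\sigma+\tfrac12\sigma_1\dv\tilde f\big|\lesssim|\tilde\sigma|+|z|+|g| .
\]
In particular $z$ and $g$ are bounded, by Gr\"onwall's inequality. The integration by parts of step (ii) now shows that $Y=\int(4\tilde\sigma^2+|g|^2+z^2)$ satisfies $Y'\lesssim Y$. So $Y=0$, and Theorem \ref{thm:high} is proved. \qed

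\subsection{Quadratic zeros of $\rho$ and singularity formation}\label{ss:quad}

\begin{theorem}\label{thm:quad}
Let $\rho_0,c_0\in L^\infty(\Omega)$ and $\nb\rho_0,\nb c_0\in H^\infty$. Suppose that for some $x_0\in\Omega$,
\begin{equation}\label{eq:quad}
\rho_0(x_0)=0,\qquad\nb c_0(x_0)=0,\qquad\rho_0(x)\gtrsim\min\{1,|x-x_0|^2\},\qquad\inf c_0>0 .
\end{equation}
Then \eqref{KS} has a unique solution with $\nb\rho,\nb c\in C([0,T^*);H^\infty)$ on a maximal interval, and \eqref{eq:quad} persists. If moreover $k(0)=0$ and $\nb^2c_0(x_0)\le0$, then $T^*<\infty$ and
\[
\limsup_{t\to T^*}\big(\nrm{\rho(t)}_{W^{2,\infty}}+\nrm{c(t)}_{W^{2,\infty}}\big)=\infty .
\]
\end{theorem}

\begin{proof}
Take $x_0=0$.

\step{(i) A smooth square root} By Taylor's formula, $\rho_0(x)=x\cdot P(x)x$ near $0$, with $P$ smooth, symmetric and positive definite. Choose a smooth function $\vartheta$ that equals $0$ near the origin and $\pi/2$ outside a small ball. Then
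\[
\sigma_0=\big(\cos\vartheta\;P^{1/2}x,\ \sin\vartheta\;\sqrt{\rho_0}\big)\in\bbR^{d+1}
\]
is smooth and $|\sigma_0|^2=\rho_0$. Theorem \ref{thm:main}(b) gives existence. It also gives uniqueness, since $\sqrt\rho$ is Lipschitz by \eqref{eq:Gl}.

\step{(ii) Persistence} At a fixed point $x$, \eqref{eq:model} is a linear homogeneous ODE for $(\sigma,f)(t,x)$, if the derivatives are regarded as coefficients. So common zeros of $\sigma$ and $f$ persist. The flow $X_t$ of $f$ is bi-Lipschitz and fixes $0$, and
\begin{equation}\label{eq:J}
\sigma(t,X_t)=J\sigma_0,\qquad J=\exp\Big(-\frac12\int_0^t\Delta c(s,X_s)\,ds\Big).
\end{equation}
This propagates \eqref{eq:quad}.

\step{(iii) Blow-up} The matrices $H=\nb^2\rho(t,0)\ge0$ and $M=\nb^2c(t,0)$ solve
\[
M'=-k(c_0(0))H,\qquad H'=-HM-MH-(\tr M)H .
\]
Hence $M\le0$. The function $y=-\tr M\ge0$ satisfies $y'(0)>0$ and $y''\ge yy'$. So $y'\ge y'(0)+\frac12(y^2-y(0)^2)$, and $T^*<\infty$.

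Suppose that $\rho$ and $c$ stay bounded in $W^{2,\infty}$ up to $T^*$. Then $c$ stays bounded below, because $k(0)=0$. Also $J\approx1$, the flow is uniformly bi-Lipschitz, and $\nb\sqrt\rho$ is bounded by \eqref{eq:Gl}. From $\sqrt\rho(t,X_t)=J\sqrt{\rho_0}$ we see that $|\sigma_0||\nb J|$ is bounded. By \eqref{eq:J}, so is $\nb\sigma$. The solution is then regular up to $T^*$, and Proposition \ref{prop:sym} continues it, a contradiction.
\end{proof}

It remains to prove the last assertion of Theorem \ref{C}. When $k$ is constant and $d=1$, the relation $k\rho=\frac34f^2$ reduces \eqref{KS} to the Burgers equation $f_t+\frac32ff_x=0$. We choose data for which $k(c)$ is nearly constant.

\begin{theorem}\label{thm:C2}
Normalize $\chi=1$, and fix a value $c_*>0$ near which $k$ is smooth and positive. For a large integer $1/\eps$, consider on $(\bbR/2\pi\mathbb Z)^d$ the data
\[
c_0=c_*+\eps^2\cos(x_1/\eps),\qquad\rho_0=\sigma_0^2,\qquad\sigma_0=\Big(\frac3{4k(c_0)}\Big)^{1/2}\rd_1c_0 .
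\]
The solution of \eqref{KS} has a maximal time $T^*\le\frac34$, and $\min_x\rd_1^2c(t,x)\to-\infty$ as $t\to T^*$.
\end{theorem}

\begin{proof}
By uniqueness we may take $d=1$. The functions $f=c_x$ and $h=k(c)\rho=-c_t$ satisfy
\[
f_t+h_x=0,\qquad h_t+(hf)_x=s:=\frac{k'(c)}{k(c)}h(f^2-h).
\]
As in step (ii) above, $\sigma$ and $f$ keep the zeros of $\sin(x/\eps)$, so they are smooth multiples of it. As long as $f/\sin(x/\eps)$ does not vanish, we can define smooth functions $q,\lambda,\mu,v,w$ by
\[
q=\sqrt{1+4h/f^2},\quad\lambda=\tfrac{1+q}2f,\quad\mu=\tfrac{1-q}2f,\qquad f_x=v+w,\quad h_x=\lambda v+\mu w .
\]
The characteristic speeds $\lambda,\mu$ are the roots of $\zeta^2=f\zeta+h$. Initially $q=2$, $w=0$ and $v=-\cos(x/\eps)$.

\step{(i) Equations along characteristics} Let $D_\lambda=\rd_t+\lambda\rd_x$ and $D_\mu=\rd_t+\mu\rd_x$. We have $h_t=s-\lambda^2v-\mu^2w$ and $d\lambda=(\lambda\,df+dh)/(qf)$. Together with $\lambda+\mu=f$, these give
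\begin{gather*}
D_\lambda f=qfw,\qquad D_\mu f=-qfv,\qquad D_\lambda\lambda=fw+\frac s{qf},\qquad D_\mu\mu=fv-\frac s{qf},\\
q\lambda_x=(q+1)v+w,\qquad q\mu_x=(q-1)w-v .
\end{gather*}
Differentiating $f_t+h_x=0$ in $x$ shows that $w_t+(\mu w)_x=-v_t-(\lambda v)_x=:I$. Differentiating the formula for $h_t$ gives $qfI=vD_\lambda\lambda+wD_\mu\mu-s_x$. Thus
\[
I=\frac{2vw}q+L,\qquad L=\frac{s(v-w)}{(qf)^2}-\frac{s_x}{qf}.
\]
Using also $q=1-2\mu/f$, we arrive at
\begin{equation}\label{eq:waves}
\left\{\begin{aligned}
D_\lambda v&=-\tfrac{q+1}qv^2-\tfrac3qvw-L,\\
D_\mu w&=\tfrac3qvw-\tfrac{q-1}qw^2+L,\\
D_\mu q&=(q+1)(q-2)v+2s/(qf^2).
\end{aligned}\right.
\end{equation}

\step{(ii) Bootstrap} Suppose that $|q-2|+|w|\le\eps$ up to some time $t_1<\min\{T^*,1\}$. Then $|f_t|=|\lambda f_x-qfw|\le C(t_1)|f|$, so $f/\sin(x/\eps)$ stays away from zero. From $D_\lambda f=qfw$ we get $|f|\le2\eps$. Hence $h\approx f^2$ and $|c-c_*|\lesssim\eps^2$. It follows that
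\[
|s|\lesssim f^4,\qquad|L|\le C_0\eps^2(1+|v|),
\]
with constants independent of $\eps$ and $t_1$. For small $\eps$, the first equation of \eqref{eq:waves} gives
\begin{equation}\label{eq:ric}
D_\lambda v\le-\tfrac43v^2\qquad\text{wherever }|v|\ge\tfrac12 .
\end{equation}
So $v\le1$. The third equation then gives $D_\mu|q-2|\le4|q-2|+C\eps^2$. Where $|w|\ge C_0\eps^2$, the second gives
\[
D_\mu|w|\le\big(\tfrac3qv+|v|+2\big)|w|\le5|w|,
\]
because $1\le3/q\le2$ and $v\le1$. Therefore $|q-2|+|w|\lesssim\eps^2$. This improves the assumption, so all these bounds hold for $t<\min\{T^*,1\}$.

\step{(iii) Conclusion} Since $v(0,0)=-1$, \eqref{eq:ric} forces $T^*\le\frac34$. It also shows that $\min_xv(t,x)$ is nonincreasing. If this minimum stayed bounded, then $f_x$ and $h_x/f$ would be bounded. So would $\sigma_x$, as $\sigma^2=h/k(c)\approx f^2$. Proposition \ref{prop:sym} would then continue the solution past $T^*$. Hence $\min_xv\to-\infty$, and $c_{xx}=v+O(\eps)$ finishes the proof.
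\end{proof}

In this example $c$ stays near $c_*$ and $\nb c$ stays bounded. So the $C^2$--norm still tends to infinity after undoing the substitution $c\mapsto K(c)$. Together with Theorems \ref{thm:main}, \ref{thm:high} and \ref{thm:quad}, this proves Theorem \ref{C}.

\end{document}
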